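\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{{\mathbf C}}
\newcommand\PP{{\mathbf P}}
\newcommand\cO{\mathcal O}
\newcommand\cN{\mathcal N}
\newcommand\cR{\mathcal R}
\newcommand\cA{\mathcal A}
\newcommand\cL{\mathcal L}
\newcommand\cT{\mathcal T}
\newcommand\cX{\mathcal X}
\newcommand\cC{\mathcal C}
\newcommand\dbar{\overline\partial}
\newcommand\ev{\operatorname{ev}}
\newcommand\eps{\varepsilon}
\newcommand\spr[1]{\langle#1\rangle}

\begin{document}

\title[Nearly holomorphic functions and rational curves]{Nearly holomorphic functions and free rational curves on compact K\"ahler manifolds}
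\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 32Q28; Secondary 32D15, 32J27, 14J45, 32M15}
\keywords{Nearly holomorphic functions, canonical extension, Hartogs extension, free rational curve, nef tangent bundle}

\begin{abstract}
Shimura's nearly holomorphic functions on a compact K\"ahler manifold $X$ extend holomorphically to an affine bundle $Z\to X$, the canonical extension of $X$. We prove that $Z$ has the Hartogs extension property if and only if every rational curve in $X$ is free. In particular, if $Z$ is Stein, then the tangent bundle of $X$ is nef on all rational curves. This is the genus zero case, in every dimension, of the conjecture of Greb--Wong and H\"oring--Peternell that Steinness of $Z$ forces the tangent bundle to be nef. We deduce that implication in full for spherical varieties, and the conjectured equivalence for Fano complete intersections and for rationally connected threefolds.
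\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a compact connected K\"ahler manifold of dimension $n$, with K\"ahler form $\omega$ and local potentials $\Psi$, so that $\omega=i\partial\dbar\Psi$. Following Shimura \cite{Sh}, a function on $X$ is called \emph{nearly holomorphic of order $m$} if it is locally a polynomial of degree $<m$ in $\partial_1\Psi,\dots,\partial_n\Psi$ with holomorphic coefficients. Such functions form a finite-dimensional subspace $\cN^m$ of $L^2(X,\omega^n)$, whose reproducing kernel we denote by $N^m$. Although $\cN^1$ contains only the constants, the higher spaces can be large. On a compact Hermitian symmetric space their union is dense in $L^2$ \cite{Sc}, and Engli\v s, Youssfi and Zhang \cite{EYZ} have expressed the kernels $N^m$ by multivariable Jacobi polynomials. One would like to know which other K\"ahler manifolds carry a function theory of comparable richness.

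The question can be put in geometric form by treating the derivatives $\partial_j\Psi$ as independent variables. Glue the cotangent bundles of the coordinate patches by the translations
$$ \xi\longmapsto\xi+\partial(\Psi'-\Psi), $$
where $\Psi,\Psi'$ are the potentials on two overlapping patches. The result is an affine bundle $Z\to X$, which depends only on the class of $\omega$ and contains $X$ as the totally real submanifold $\xi=\partial\Psi$. Restriction to $X$ identifies the holomorphic functions on $Z$ that are polynomials of degree $<m$ along the fibres with the elements of $\cN^m$. The manifold $Z$ appears in the work of Semmes \cite{Se} and Donaldson \cite{Do} on the complex Monge--Amp\`ere equation, and Greb and Wong \cite{GW} named it the \emph{canonical extension} of $X$. For a flag manifold it is an affine variety, so there are as many nearly holomorphic functions as one could wish. In general one asks, more modestly, for $Z$ to be Stein. A question from \cite{GW}, stated as a conjecture by H\"oring and Peternell \cite[Conjecture~1.1]{HP1}, is whether
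\begin{equation}\label{CONJ}
Z\text{ is Stein}\quad\iff\quad\text{the tangent bundle $TX$ is nef.}
\end{equation}

The implication from right to left is fairly well understood. It holds for metrics of nonnegative bisectional curvature \cite{GW} (see also \cite{Ta}) and when $TX$ is nef and big \cite{HP1}. M\"uller \cite{Mu} proved it in general, subject to a weak form of the Campana--Peternell conjecture. In the other direction, it is known that $TX$ is big when $Z$ is affine \cite{GW}, and \cite{HP1} obtains pseudoeffectivity from Steinness. The results that go beyond such generic positivity concern low dimensions or special configurations: surfaces \cite{HP1}, \cite{Mu}, \cite{DH}, certain smooth rational curves lying on surfaces in $X$, and Fano threefolds with $Z$ affine \cite{HP2}.

Our aim is to determine exactly how rational curves in $X$ affect the function theory of $Z$. Recall that a rational curve $u:\PP^1\to X$ is \emph{free} if $u^*TX$ is nef, and that $X$ is called \emph{convex} if all its rational curves are free. The main result, Theorem~\ref{MAIN}, says that for every compact K\"ahler manifold
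\begin{equation}\label{EQ}
Z\text{ has the Hartogs extension property}\quad\iff\quad X\text{ is convex.}
\end{equation}
Thus a single non-free rational curve, however singular or obstructed, prevents $Z$ from being Stein, and even from having a plurisubharmonic exhaustion function. This proves the implication ``$\Rightarrow$'' of \eqref{CONJ} on rational curves, and solves in passing a problem posed in \cite[Section~2]{HP2}. We do not obtain nefness on curves of higher genus, so \eqref{CONJ} is not settled in general. For rationally connected manifolds, however, it is reduced to Pandharipande's question \cite{Pa} whether convex implies homogeneous. For several classes of varieties the conclusion is unconditional.

The substance of \eqref{EQ} is the construction of a Hartogs figure from a non-free curve. Such a curve at once gives a family of discs in $T^*X$ whose boundaries converge and whose interiors escape to infinity. Now $Z$ is a deformation of $T^*X$, with a parameter $t$, and the difficulty is that the discs may be obstructed. We do not try to compute the obstructions. Instead we show that the boundary values of discs, for all $t$ together, form a Lagrangian variety, on which $t$ is conjugate to the centre of mass of the area of the disc. For a non-free curve of least degree, the point where the disc escapes to infinity stays very close to this centre of mass. A Poisson bracket argument then shows that $t$ cannot vanish on all the degenerate discs. The Lagrangian point of view on discs goes back to \cite{Se}, \cite{Do}; we also adapt an argument of Kebekus \cite{Ke} on cuspidal curves.

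Section~2 fixes the notation and recalls the results that we use. Non-free curves of least degree are studied in Section~3, and the Lagrangian manifold of discs in Section~4. Section~5 analyses the degeneration and produces the Hartogs figure. The main theorem is proved in Section~6, and Section~7 gives the applications to \eqref{CONJ}.

\section{Prerequisites on canonical extensions}
Let $\omega'$ be any closed real $(1,1)$-form cohomologous to $\omega$. Give the smooth bundle $E=T^*X\oplus\CC$ the holomorphic structure in which a local section $(\xi,t)$ is holomorphic if and only if $t$ is holomorphic and
\begin{equation}\label{DBAR}
\dbar\spr{\xi,v}=t\,\iota_v\omega'
\end{equation}
for all local holomorphic vector fields $v$. Replacing $\omega'$ by $\omega'+i\partial\dbar\phi$ changes $E$ by the isomorphism $(\xi,t)\mapsto(\xi+it\,\partial\phi,t)$. There is an exact sequence
$$ 0\to T^*X\to E\xrightarrow{\ t\ }\cO\to0, $$
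and the splitting $E=T^*X\oplus\CC$ is holomorphic wherever $\omega'$ vanishes. Each level set $\{t=\text{const}\neq0\}$ is a copy of $Z$. Equivalently,
$$ Z=\PP(E)\setminus D,\qquad D:=\PP(T^*X), $$
where $\PP$ denotes the bundle of lines. The divisor $D$ is the zero set of $t$, viewed as a section of $\cO(1)$. A Hermitian metric on $E$ gives a Chern form $c$ of $\cO(1)$ which is positive on the fibres of $\pi:\PP(E)\to X$. For large $A$, the form $c+A\pi^*\omega$ is K\"ahler.

A \emph{rational curve} is a nonconstant holomorphic map $u$ of $\PP^1$. If the target is $X$, its \emph{degree} is $\int u^*\omega$. It is non-free if and only if $u^*T^*X$ has a nonzero holomorphic section that vanishes somewhere.

\begin{lemma}\label{LA}
Let $\hat u$ be a rational curve in $\PP(E)$, and $u=\pi\circ\hat u$.
\begin{itemize}
\item[(a)] If $\deg\hat u^*\cO(1)<0$, then $u$ is nonconstant and non-free.
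\item[(b)] The image of $\hat u$ is not contained in $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The curve $\hat u$ corresponds to a line subbundle of $u^*E$ of positive degree. This is impossible for constant $u$. The map $t$ from this subbundle to $\cO$ is zero, so it lies in $u^*T^*X$, and it has a nonzero section with a zero.

(b) Otherwise $u^*E$ has a holomorphic section $(\xi,1)$. By \eqref{DBAR}, the differential of the $(1,0)$-form $\spr{\xi,du}$ is $-u^*\omega'$. Hence $u$ has degree zero and is constant. So $\hat u$ maps into an affine space, which is absurd.
\end{proof}

Apart from standard facts about analytic sets, we use the following three results.

\emph{Gromov compactness} \cite[Chapters~4 and~5]{MS}. Consider a sequence of holomorphic maps of bounded area into a compact K\"ahler manifold, defined either on $\PP^1$, or on a closed disc and then converging uniformly near its boundary. A subsequence converges to a finite tree of holomorphic spheres (``bubbles''), attached to a holomorphic disc in the second case. Each bubble is a limit of reparametrized maps away from finitely many points, the connecting necks shrink to the nodes, and the integrals of smooth $2$-forms pass to the limit.

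\emph{Cycle spaces} \cite{Ba}. The compact $1$-cycles of a complex manifold form a reduced complex space, on which integration of a smooth $2$-form is continuous. The cycles of bounded volume supported in a given compact set form a relatively compact subset. The cycle space of a K\"ahler manifold is a K\"ahler space \cite{Va}.

\emph{Ivashkovich's theorem} \cite{Iv}. A holomorphic map from a domain in $\CC^2$ to a compact K\"ahler manifold extends meromorphically to the envelope of holomorphy of the domain.

\section{Non-free curves of least degree}
Throughout Sections 3--5 we assume that $X$ contains a non-free rational curve. Curves of bounded degree lie in finitely many homology classes, so there is a least degree $\delta>0$ of such a curve. A non-free curve of degree $\delta$ is generically injective, since the curve underlying a non-free multiple cover is non-free. Let $e\ge1$ be the largest integer such that
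\begin{equation}\label{RR}
H^0\big(\PP^1,u^*T^*X\otimes\cO(-e)\big)\neq0
\end{equation}
for some rational curve $u$ of degree $\delta$. It is finite, because the curvature of $T^*X$ is bounded by a multiple of $\omega$. Let $\cR$ be the set of all $u$ of degree $\delta$ satisfying \eqref{RR}. By semicontinuity, it is a closed analytic subset of the space of holomorphic maps $\PP^1\to X$.

\begin{proposition}\label{PA}
The quotient of $\cR$ by the reparametrization group $PGL_2(\CC)$ is compact.
\end{proposition}

\begin{proof}
Take a sequence $u_\nu$ in $\cR$. By the maximality of $e$, a nonzero element of \eqref{RR} has no zeros. It therefore defines a lift $\hat u_\nu:\PP^1\to\PP(E)$ with $\deg\hat u_\nu^*\cO(1)=-e$. These lifts have bounded area, and some component of their Gromov limit has negative $\cO(1)$-degree. By Lemma~\ref{LA}, its projection $u$ is non-free, so $u$ has degree at least $\delta$. Hence the degree is exactly $\delta$, and all the other components project to points. After reparametrization, a subsequence of $u_\nu$ thus converges uniformly to $u$, and $u\in\cR$.
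\end{proof}

We shall need a point at which no member of $\cR$ has a cusp. For projective varieties, this kind of statement is due to Kebekus \cite{Ke}. In the following K\"ahler version, a centre of mass provides the distinguished point of a cuspidal curve.

\begin{proposition}\label{PB}
There is a point $x_0\in X$, lying on some curve from $\cR$, such that $du(w)\neq0$ whenever $u\in\cR$ and $u(w)=x_0$.
\end{proposition}

\begin{proof}
Set $\cR'=\{u\in\cR:du(\infty)=0\}$ and $S=\{u(\infty):u\in\cR'\}$. We must find a point outside $S$ on a curve from $\cR$, and may assume that $\cR'\neq\emptyset$. The group of affine maps of $\CC$ acts freely and properly on $\cR'$. The quotient is compact by Proposition~\ref{PA}, since the rotations act transitively on $\PP^1$. It maps with finite fibres to the cycle space of $X$, so it is a K\"ahler space. In particular $S$ is a compact analytic set; let $k$ be its dimension.

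Choose an irreducible component of the quotient whose image in $S$ has dimension $k$. Let $H$ be a desingularization of it, of dimension $h$, with a K\"ahler form $\gamma$. The curves form a $\PP^1$-bundle $p:U\to H$, with an evaluation map $\ev:U\to X$ and a section $\sigma_\infty$ given by the cusp.

For $u\in\cR'$, the density of $u^*\omega$ is $O(|w|^{-6})$, so the centre of mass
$$ \frac1\delta\int_\CC w\,u^*\omega $$
exists. It is equivariant under affine changes of $w$. It also depends holomorphically on $u$. Indeed, in a holomorphic family $u_b$ in $\cR'$ we have $\partial(u_b^*\omega)/\partial\overline b=d\beta$, where $\beta$ is the pullback of the contraction of $\omega$ with $\overline{\partial u_b/\partial b}$. This is a $(1,0)$-form whose coefficient is $O(|w|^{-3})$, so $\int w\,d\beta=\int\beta\wedge dw=0$. We thus obtain a second holomorphic section $\sigma_0$ of $p$, disjoint from $\sigma_\infty$.

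Put $\eta=\ev^*\omega$, $\beta_0=\sigma_0^*\eta$ and $\beta_\infty=\sigma_\infty^*\eta$; these forms are closed and semipositive. In cohomology, $[\eta]=p^*[\beta_\infty]+\delta[\sigma_0(H)]$, as one sees by restricting to a fibre and to $\sigma_\infty(H)$. Factoring $\eta^{k+1}-p^*\beta_\infty^{k+1}$ gives
$$ \int_U\eta^{k+1}\wedge p^*\gamma^{h-k}
 =\delta\sum_{j=0}^k\int_H\beta_0^j\wedge\beta_\infty^{k-j}\wedge\gamma^{h-k}. $$
All terms on the right are nonnegative. The one with $j=0$ is positive, because $\ev\circ\sigma_\infty$ has generic rank $k$. So $\ev$ has rank greater than $k$ somewhere, and its image is not contained in $S$.
\end{proof}

\section{Discs and their lifts}
Fix $x_0$ as in Proposition~\ref{PB} and a curve $u_0\in\cR$ with $u_0(\infty)=x_0$. Fix also a section $s_0$ of $u_0^*T^*X$ with a zero of order $e$ at $\infty$. Choose coordinates $x^1,\dots,x^n$ which are centred at $x_0$, identify a neighbourhood of it with the ball of radius $2$ in $\CC^n$, and are such that
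\begin{equation}\label{SZ}
s_0(w)=w^{-e}\,dx^1+O(w^{-e-1}),\qquad w\to\infty .
\end{equation}
Let $B$ be the unit ball. By cutting off a local potential, choose $\omega'=\omega-i\partial\dbar\phi$ vanishing near $\overline B$, and use this form in \eqref{DBAR}. The bundles $TX$, $T^*X$ and $E$ are then holomorphically trivialized over $B$. We give them Hermitian metrics that are the standard ones there.

Let $m\ge e$ be an integer, to be fixed in Lemma~\ref{LB}. Denote by $\cA$ the set of holomorphic maps $f$ of the closed disc $|z|\le3$ to $X$ such that $f(z)\in B$ for $1\le|z|\le3$, such that the Laurent expansion $f=\sum_kf_kz^k$ on this annulus has $f_k=0$ for $k>m$, and such that
$$ \int f^*\omega'=\delta,\qquad\int f^*\omega<\delta+1 . $$
A holomorphic section $v$ of $f^*TX$, $f^*T^*X$ or $f^*E$ likewise has Laurent coefficients $v_k$ on the annulus.

\begin{lemma}\label{LB}
If $m$ is large enough, there is a constant $C$ such that for all $f\in\cA$ and all such sections $v$ with $v_k=0$ for $k>m$,
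$$ \max_{2\le|z|\le3}|v(z)|\le C\max_{|k|\le m}|v_k| . $$
In particular, $v=0$ if $v_k=0$ for all $k\ge-m$.
\end{lemma}

\begin{proof}
Write $\|\cdot\|_r$ for the maximum over $|z|=r$. The curvature of our bundles is bounded and vanishes on $B$. So the Laplacian of $\log|v|$ is bounded below by a fixed negative multiple of the measure $f^*\omega$ restricted to $|z|\le1$, whose mass is at most $\delta+1$. The Green function of the disc $|z|<3$ is bounded when one variable is in $|z|\le1$ and the other on $|z|=2$. Hence
$$ \|v\|_2\le C_0\|v\|_3 $$
with $C_0$ independent of $m$. Let $v^\flat=\sum_{|k|\le m}v_kz^k$. The Schwarz lemma at $\infty$, applied to $v-v^\flat$, gives
$$ \|v\|_3\le\|v^\flat\|_3+(2/3)^{m+1}\big(C_0\|v\|_3+\|v^\flat\|_2\big). $$
Choose $m$ so that $(2/3)^{m+1}C_0\le\frac12$, and use the maximum principle.
\end{proof}

The elements of $\cA$ can be regarded as compact curves. Glue the open subset
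$$ \big(\{|z|<1\}\times X\big)\cup\big(\{|z|<3\}\times B\big) $$
of $\CC\times X$, along $\{1<|z|<3\}\times B$, to the open subset
$$ \big\{(z,x):1<|z|\le\infty,\ |x|<\max(1,|z/3|^m)\big\} $$
of the total space of $\cO(m)^{\oplus n}$, whose fibre coordinate at $z=\infty$ is $x/z^m$. We obtain a complex manifold $\cX$ over $\PP^1$. By the maximum principle, the graph of each $f\in\cA$ extends to a section of $\cX$, and $\cA$ is an open set of such sections.

A \emph{lift} of $f\in\cA$ is a holomorphic section $(\xi,t)$ of $f^*E$ with $t$ constant and $\xi_k=0$ for $k\ge m$. If $t\neq0$, it defines a holomorphic disc in $Z$. Let $\cL^\circ$ be the set of all triples $(f,\xi,t)$. Finally, put $N=n(2m+1)$ and
$$ a(f):=\frac1\delta\int z\,f^*\omega',\qquad
 J(f):=\big((f_k)_{|k|\le m},\,a(f)\big)\in\CC^{N+1}. $$

\begin{proposition}\label{PC}
The set $\cA$ is a complex manifold, and $J$ is a holomorphic immersion. The lifts form a holomorphic vector bundle $\cL^\circ\to\cA$, and sending $(f,\xi,t)$ to the covector
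\begin{equation}\label{COV}
\sum_{|k|\le m}\spr{\xi_{-1-k},df_k}+\tau\,da,\qquad\tau:=-\frac{\delta t}{2\pi i},
\end{equation}
at $J(f)$ is an isomorphism of $\cL^\circ$ onto the conormal bundle of $J$.
\end{proposition}

\begin{proof}
Let $\cT$ be the bundle on $\PP^1$ obtained by gluing $f^*TX$ to the trivial bundle $\CC^n$ over $|z|>1$. The normal bundle of the graph of $f$ is $\cT(m)$. Lemma~\ref{LB} shows that $\cT^*(-m-2)$ and $\cT(-m-1)$ have no sections. By Serre duality,
$$ H^1(\cT(m))=0,\qquad H^1(\cT^*(m-1))=0 . $$
The first equality and Kodaira's theorem \cite{Ko} show that $\cA$ is a manifold with tangent space $H^0(\cT(m))$. The lifts of $f$ are the sections of an extension of $\cO$ by $\cT^*(m-1)$. By the second equality, they form a vector bundle of rank $h^0(\cT^*(m-1))+1$. By Riemann--Roch, this rank equals $N+1-h^0(\cT(m))$.

Consider a holomorphic family $f_b$ in $\cA$, and let $v=\partial f_b/\partial b$. The derivatives of $f_b^*\omega'$ in $b$ and $\overline b$ are $d(f^*\iota_v\omega')$ and $d(f^*\iota_{\overline v}\omega')$. The forms in parentheses have compact support and are of type $(0,1)$ and $(1,0)$, respectively. Integrating by parts, we find that $a$ is holomorphic and that
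$$ \delta\,da(v)=\int f^*\iota_v\omega'\wedge dz . $$
By Lemma~\ref{LB}, $J$ is an immersion. For a lift $(\xi,t)$, Stokes' theorem and \eqref{DBAR} yield
$$ 2\pi i\sum_{|k|\le m}\spr{\xi_{-1-k},v_k}=\oint_{|z|=3}\spr{\xi,v}\,dz=t\,\delta\,da(v). $$
Here the terms with $|k|>m$ are absent, because $v_k=0$ for $k>m$ and $\xi_{-1-k}=0$ for $k<-m$. Thus \eqref{COV} is conormal. It vanishes only for the zero lift, again by Lemma~\ref{LB}. Since the ranks agree, the map is an isomorphism.
\end{proof}

Let $V=T^*\CC^{N+1}$, with coordinates $f_k$, $a$ and conjugate coordinates $\xi_{-1-k}$, $\tau$. We have obtained a Lagrangian immersion
$$ \Phi:\cL^\circ\to V . $$
For small $\eps>0$, the triple
$$ \big(u_0(z/\eps),\ \eps^{-e}s_0(z/\eps),\ 0\big) $$
belongs to $\cL^\circ$. By \eqref{SZ}, as $\eps\to0$ its image under $\Phi$ tends to the point $P_0\in V$ at which $\xi_{-e}=dx^1$ and all other coordinates are zero.

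\section{Degenerating discs}
We study $\Phi(\cL^\circ)$ near $P_0$ by means of the polynomials
\begin{equation}\label{GF}
g:=f_{-1}\in\CC^n,\qquad
F:=\sum_{j=0}^e\binom ej(-a)^{e-j}\xi^1_{-j-1}
\end{equation}
on $V$, where $\xi^1$ is the coefficient of $dx^1$ in $\xi$. On $\cL^\circ$,
$$ g=\frac1{2\pi i}\oint_{|z|=3}f\,dz,\qquad F=\frac1{2\pi i}\oint_{|z|=3}(z-a)^e\,\xi^1\,dz . $$
We shall see that $g$ measures the size of a bubble. The function $F$ measures the distance between the pole of $\xi$ and the centre of mass $a$.

\begin{proposition}\label{PD}
Every sequence $(f,\xi,t)$ in $\cL^\circ$ with $\Phi(f,\xi,t)\to P_0$ has a subsequence along which the following hold.
\begin{itemize}
\item[(a)] $f\to x_0$ uniformly on $\frac12\le|z|\le3$, and $\int f^*\omega\to\delta$.
\item[(b)] There are numbers $\eps>0$ such that $g/\eps$ converges to a nonzero vector and $F/\eps$ is bounded.
\end{itemize}
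\end{proposition}

\begin{proof}
We suppress the index of the sequence and pass to subsequences freely.

\emph{Step 1: the boundary.} Lemma~\ref{LB}, applied to the section $f'$ of $f^*TX$, shows that $f'\to0$, and hence $f\to x_0$, uniformly on $2\le|z|\le3$. By Stokes' theorem, $\int f^*\omega\to\delta$. The same lemma shows that $\xi$ is bounded on this annulus. So $t\to0$, and $\xi$ converges on $|z|>2$ to a function
$$ \xi_\infty=z^{-e}dx^1+O(z^{-m-2}). $$
Let $M(r)$ be the mean of $\log|\xi_\infty|$ over $|z|=r$. By subharmonicity, $rM'(r)$ is nondecreasing, and it tends to $-e$ as $r\to\infty$. Fix $r\in(2,3)$ such that $\xi_\infty$ has no zeros on $|z|=r$. Then $rM'(r)\le-e$.

\emph{Step 2: the bubble.} Let $\hat f$ be the map of the disc $|z|\le r$ to $\PP(E)$ given by the line spanned by $(\xi,t)$, extended over the zeros of this section. The maps $\hat f$ converge near $|z|=r$. The Poincar\'e--Lelong formula for the section $(\xi,t)$ of $\hat f^*\cO(-1)$ gives
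$$ \limsup\int\hat f^*c\le rM'(r)\le-e . $$
So the $\hat f$ have bounded area and converge in the sense of Gromov. The limit disc lies in the fibre over $x_0$, where $c$ is positive. Therefore some bubble has negative $\cO(1)$-degree. By Lemma~\ref{LA}, it projects to a non-free curve $u$, whose degree is at least $\delta$. As the total area of $f$ tends to $\delta$, the degree of $u$ is $\delta$, and all other components of the limit project to points.

Consequently there are points $b$ and numbers $\eps\to0$ such that
\begin{equation}\label{BUB}
f(b+\eps w)\to u(w)\quad\text{locally uniformly in }w\in\CC .
\end{equation}
Moreover $u(\infty)=x_0$, and for every neighbourhood of $x_0$ there is $R$ such that $f$ eventually maps $\{|z-b|\ge R\eps,\ |z|\le3\}$ into it. Since $\omega'$ vanishes on $B$, it follows that $a=b+O(\eps)$. After translating the parameter of $u$, we may therefore take $b=a$. As $a\to0$, this proves (a). Fix $R$ such that $f(z)\in\frac12B$ for $|z-a|\ge R\eps$, $|z|\le3$.

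\emph{Step 3: the pole.} In the region $|z-a|\ge R\eps$ we can expand
$$ \xi(z)=\xi^+(z)+\sum_{k\ge1}\zeta_k(z-a)^{-k},\qquad
 \zeta_k=\frac1{2\pi i}\oint(z-a)^{k-1}\xi\,dz, $$
where $\xi^+=\sum_{0\le k<m}\xi_kz^k\to0$. The coefficients $\zeta_1,\dots,\zeta_e$ are polynomials in the coordinates of $V$. They are bounded, and $\zeta_e\to dx^1$. Note that $F=\zeta^1_{e+1}$.

Let $\mu$ be the maximum of $|(\xi,t)|$ over $|z-a|\le2R\eps$. By Cauchy's estimate,
\begin{equation}\label{CAU}
|\zeta_k|\le(2R\eps)^k\mu .
\end{equation}
The case $k=e$ shows that $\eps^e\mu$ is bounded away from zero. The rescaled sections $\mu^{-1}(\xi,t)(a+\eps w)$ are bounded by $1$ on $|w|\le2R$. The maximum principle for $\xi-\xi^+$ shows that they are also locally bounded outside this disc. They therefore converge on $\CC$ to a nonzero holomorphic section of $u^*E$. Its $t$-component is zero, so it is a section $s$ of $u^*T^*X$. For large $|w|$,
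$$ s(w)=\sum_{k\ge1}s_kw^{-k},\qquad s_k=\lim\frac{\zeta_k}{\eps^k\mu}. $$
For $k<e$ we have $\eps^k\mu\to\infty$, so $s_k=0$. Thus $s$ vanishes at $\infty$ to order at least $e$, and $u\in\cR$. By the maximality of $e$, $s_e\neq0$. Hence $\eps^e\mu$ is bounded, and \eqref{CAU} with $k=e+1$ gives $F=O(\eps)$.

Finally, by \eqref{BUB},
$$ \frac g\eps=\frac1{2\pi i}\oint_{|w|=2R}f(a+\eps w)\,dw
 \longrightarrow\frac1{2\pi i}\oint_{|w|=2R}u(w)\,dw . $$
The limit is the derivative of $u$ at $\infty$ in the coordinate $1/w$. It is nonzero by Proposition~\ref{PB}, because $u\in\cR$ and $u(\infty)=x_0$.
\end{proof}

\begin{corollary}\label{CA}
There are a neighbourhood $W$ of $P_0$ and a constant $C$ such that every $(f,\xi,t)\in\Phi^{-1}(W)$ satisfies
\begin{equation}\label{NB}
\begin{gathered}
f(z)\in\tfrac12B\quad\text{for }\tfrac12\le|z|\le3,\qquad\int f^*\omega\le\delta+\tfrac12,\\
g\neq0,\qquad|F|\le C|g| .
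\end{gathered}
\end{equation}
Moreover, $\Phi^{-1}(W)$ is the complement of a nowhere dense analytic set in a reduced complex space $\cL$, to which $\Phi$ extends as a proper holomorphic map $\cL\to W$. The image $\Lambda$ of this map is an analytic set of pure dimension $N+1$ containing $P_0$, and it is Lagrangian at its general points.
\end{corollary}

\begin{proof}
If \eqref{NB} failed for all $W$ and $C$, we would obtain a sequence contradicting Proposition~\ref{PD}.

Let $\cC$ be the open subset of the cycle space of $\cX$ formed by the cycles of degree one over $\PP^1$ on which $\omega'$ has integral $\delta$, and whose $\omega$-area over $|z|<3$ is less than $\delta+1$. (We extend $\omega'$ by zero over $|z|\ge1$.) The fibres of $\cX$ over $|z|\ge1$ are balls. So each such cycle is a section plus curves in fibres over $|z|<1$. In particular, the Laurent coefficients $f_k$ are holomorphic on $\cC$, and $a$ is continuous. The cycles without components in fibres form the set $\cA$, whose complement in $\cC$ is analytic.

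Let $\hat\cA$ be a desingularization of the closure of $\cA$ in $\cC$, with $\cA$ as a dense open subset. By Riemann's extension theorem, $J$ is holomorphic on $\hat\cA$. The set
$$ \{(y,\theta)\in\hat\cA\times(\CC^{N+1})^*:\ \theta\circ dJ_y=0\} $$
is analytic, and by Proposition~\ref{PC} its part over $\cA$ is $\cL^\circ$. The closure of $\cL^\circ$ is thus a union of irreducible components of this set. Let $\cL$ be the part of the closure that is mapped into $W$ by $(y,\theta)\mapsto(J(y),\theta)$.

By \eqref{NB} and the maximum principle, the graphs of the maps $f$ coming from $\Phi^{-1}(W)$ lie in the compact subset
$$ \big(\{|z|\le\tfrac12\}\times X\big)\cup\big\{|z|\ge\tfrac12,\ |x|\le\tfrac12\max(1,|z/3|^m)\big\} $$
of $\cX$. Their volumes are bounded, by \eqref{NB} and Cauchy's estimates. So they form a relatively compact subset of $\cC$, and $\cL\to W$ is proper. By Remmert's theorem $\Lambda$ is analytic. The remaining assertions hold because $\Phi$ is a Lagrangian immersion on the dense subset $\Phi^{-1}(W)$, and $P_0$ is a limit of points of its image.
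\end{proof}

The next lemma is an elementary relative of the involutivity theorem of microlocal analysis (see \cite{KS}). It takes the place of obstruction theory.

\begin{lemma}\label{LC}
Let $W$ be an open subset of a complex symplectic vector space, and $\Lambda\subset W$ an analytic set whose components are Lagrangian at their general points. Let $g=(g_1,\dots,g_n)$, $F$ and $\tau$ be holomorphic on $W$, with Poisson brackets
$$ \{g_i,g_j\}=\{F,g_i\}=\{g_i,\tau\}=0,\qquad\{F,\tau\}\text{ nowhere zero}. $$
Assume that $g$ vanishes somewhere on $\Lambda$, but on no component identically, and that $|F|\le C|g|$ on $\Lambda$. Then $\tau$ is not identically zero on $\Lambda\cap\{g=0\}$.
\end{lemma}

\begin{proof}
Suppose that it is. Let $\tilde\Lambda$ be the normalized blow-up of $\Lambda$ along the ideal $(g)$; it is finite over $\Lambda\times\PP^{n-1}$. The ideal defines a nonempty divisor on $\tilde\Lambda$. Take a general point $Q$ of a component $\Gamma$ of this divisor. There $\tilde\Lambda$ and $\Gamma$ are smooth, and the finite map $\Gamma\to W\times\PP^{n-1}$ is an immersion. After renumbering, $g_1$ generates the ideal near $Q$, and $g_1=\sigma^r$, where $\sigma$ is a local equation of $\Gamma$ and $r\ge1$.

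Let $y_j$ be linear coordinates on $W$. Consider the $1$-forms with logarithmic poles along $\Gamma$. The form $dg_1/g_1$ has nonzero residue, and the restrictions of $dy_j$ and $d(g_i/g_1)$ span the cotangent space of $\Gamma$ at $Q$. So, near $Q$, the logarithmic forms are generated by the $dg_i/g_1$ and the $dy_j$. By our assumptions $F/g_1$ and $\tau/\sigma$ are holomorphic at $Q$, so $dF/g_1$ and $d\tau/\sigma$ are logarithmic. Hence there are functions $A_i,B_j,A_i',B_j'$, holomorphic at $Q$, such that the covectors
\begin{align*}
\alpha&=dF-\sum_iA_i\,dg_i-g_1\sum_jB_j\,dy_j,\\
\beta&=d\tau-\sigma\Big(\sum_iA_i'\,\frac{dg_i}{g_1}+\sum_jB_j'\,dy_j\Big)
\end{align*}
pull back to zero on $\tilde\Lambda\setminus\Gamma$ near $Q$. At general points they are thus conormal to a Lagrangian submanifold. Denoting the Poisson bivector by $\Pi$, we get $\Pi(\alpha,\beta)=0$.

On the other hand, the commutation relations give
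\begin{align*}
\Pi(\alpha,d\tau)&=\{F,\tau\}-g_1\sum_jB_j\{y_j,\tau\},\\
\Pi(\alpha,dg_i)&=-g_1\sum_jB_j\{y_j,g_i\},
\end{align*}
and $\Pi(\alpha,dy_j)$ is bounded. Therefore $\Pi(\alpha,\beta)=\{F,\tau\}+O(\sigma)$, which is nonzero near $Q$. This is a contradiction.
\end{proof}

Let $\Delta$ denote the unit disc.

\begin{proposition}\label{PE}
If $X$ contains a non-free rational curve, then there is a holomorphic map
$$ G:\big(\{2<|z|<3\}\times\Delta\big)\cup\big(\{|z|<3\}\times(\Delta\setminus\{0\})\big)\to Z $$
which has no holomorphic extension to $\{|z|<3\}\times\Delta$.
\end{proposition}

\begin{proof}
The components of $g=f_{-1}$ are conjugate to those of $\xi_0$, and $F$ involves only $a$ and the $\xi_k$ with $k<0$. So all the brackets required to vanish in Lemma~\ref{LC} do vanish. Further, $\{F,\tau\}=\pm\partial F/\partial a$, and $\partial F/\partial a=-e$ at $P_0$ by \eqref{GF}. Shrink $W$ so that this bracket has no zeros. The other hypotheses of the lemma follow from Corollary~\ref{CA} and $g(P_0)=0$. We obtain a point $P\in\Lambda$ with
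$$ g(P)=0,\qquad\tau(P)\neq0 . $$
Choose a holomorphic map $\Delta\to\cL$ that sends $0$ to a preimage of $P$ and $\Delta\setminus\{0\}$ into $\cL^\circ$. This is a holomorphic family $(f_\sigma,\xi_\sigma,t_\sigma)$, $\sigma\neq0$, whose image under $\Phi$ tends to $P$ as $\sigma\to0$. After shrinking the disc, $t_\sigma$ is bounded away from zero, and we set
$$ G(z,\sigma)=\big(f_\sigma(z),[\xi_\sigma(z):t_\sigma]\big)\in Z . $$
For $2<|z|<3$, the maps $f_\sigma$ take values in $\frac12B$, and the $\xi_\sigma$ are bounded by Lemma~\ref{LB}. So $G$ extends across $\sigma=0$ there.

Suppose $G$ extended to the whole bidisc. Then $(f_\sigma,\xi_\sigma,t_\sigma)$ would converge as $\sigma\to0$, uniformly on $|z|\le3$, the part near $|z|=3$ being controlled by the Laurent expansions. By the first line of \eqref{NB}, the limit would belong to $\cL^\circ$. Its image under $\Phi$ would be $P\in W$. But then $g(P)\neq0$ by \eqref{NB}, a contradiction.
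\end{proof}

\section{Hartogs extension}
We now drop the assumption that $X$ contains a non-free curve. By a \emph{Hartogs figure} we mean a domain
$$ \big(\{r<|z|<1\}\times\Delta\big)\cup\big(\Delta\times\{|\sigma|<r'\}\big)\subset\Delta^2,\qquad0<r,r'<1 . $$

\begin{theorem}\label{MAIN}
Let $X$ be a compact K\"ahler manifold and $Z$ its canonical extension with respect to any K\"ahler class. The following are equivalent.
\begin{itemize}
\item[(a)] Every rational curve in $X$ is free.
\item[(b)] Every holomorphic map from a punctured ball in $\CC^2$ to $Z$ extends holomorphically across the puncture.
\item[(c)] Every holomorphic map from a Hartogs figure to $Z$ extends holomorphically to $\Delta^2$.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Let $G$ be such a map. By Ivashkovich's theorem, it is meromorphic as a map from the ball to $\PP(E)$. After finitely many blow-ups over the centre it becomes holomorphic, and
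$$ G^*D=\sum_im_iC_i,\qquad m_i\ge0, $$
where the $C_i\cong\PP^1$ are the exceptional curves. Their intersection matrix is negative definite. So if $G^*D\neq0$, then $G^*D\cdot C_i<0$ for some $i$, and Lemma~\ref{LA}(a) produces a non-free curve in $X$. Hence $G^*D=0$. Then the $C_i$ are mapped into $Z$, so they are contracted by Lemma~\ref{LA}(b), and $G$ extends.

(b)$\Rightarrow$(c). A map from a Hartogs figure to $Z$ extends to a meromorphic map $\Delta^2\to\PP(E)$, holomorphic off a discrete set. The preimage of $D$ is a divisor in $\Delta^2$ that misses the Hartogs figure, so it is empty. Now apply (b) at each point of indeterminacy.

(c)$\Rightarrow$(a). After a dilation in $z$ and an automorphism of the $\sigma$-disc, the domain in Proposition~\ref{PE} contains a Hartogs figure. By the identity theorem, an extension from this figure would extend $G$. So (c) fails if (a) does.
\end{proof}

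\begin{corollary}\label{CB}
If $X$ contains a non-free rational curve, then there are a compact set $K\subset Z$ and a sequence $\zeta_\nu$ leaving every compact subset of $Z$ such that
$$ \varphi(\zeta_\nu)\le\max_K\varphi $$
for all plurisubharmonic functions $\varphi$ on $Z$. In particular, if $Z$ is Stein, or merely has a plurisubharmonic exhaustion function, then every rational curve in $X$ is free.
\end{corollary}

\begin{proof}
Take a map $G$ violating (b) in Theorem~\ref{MAIN}. The proof of (a)$\Rightarrow$(b) shows that $G^*D\neq0$. So there are points tending to the puncture whose images $\zeta_\nu$ tend to $D$. Let $K$ be the image of a small sphere around the puncture. Each point inside this sphere, other than its centre, lies on a complex line that misses the centre. The inequality is the maximum principle for $\varphi\circ G$ on that line.
\end{proof}

\begin{remark}
The reproducing kernel $N^m$ extends to $Z\times Z$, and its restriction to the diagonal is plurisubharmonic. Corollary~\ref{CB} therefore gives
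$$ N^m(\zeta_\nu,\zeta_\nu)\le\max_{\zeta\in K}N^m(\zeta,\zeta)\qquad\text{for all }m\text{ and }\nu . $$
So in the presence of a non-free curve, every nearly holomorphic function, of any order, is bounded along one and the same divergent sequence. Compare the Hermitian symmetric spaces of \cite{EYZ}. There the components of the moment map belong to $\cN^2$ and identify $Z$ with a closed complex adjoint orbit, so that $N^2(\zeta,\zeta)$ is already an exhaustion function. \qed
\end{remark}

\begin{example}
Let $X$ be the blow-up of a surface at a point, and let $x$ be local coordinates on a ball centred at that point. Over the punctured ball, $\omega$ has a global potential, namely a multiple of $\log|x|^2$ plus a function smooth on $X$. So $Z$ restricts there to the ordinary cotangent bundle. Its zero section violates (b), since its projection to $X$ is the inverse of the blow-down map. Obstructions coming from contractions are used in \cite{HP1}, \cite{HP2}.

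Theorem~\ref{MAIN} needs no contraction and no control over a neighbourhood of the curve. For instance, let $C$ be a smooth rational curve on a smooth surface $S$ in a threefold, with $C^2\le-2$ and $S\cdot C\le0$. Its normal bundle has negative degree, so no canonical extension is Stein. This is the case left as a problem in \cite[Section~2]{HP2}. \qed
\end{example}

\section{Positivity of the tangent bundle}
Corollary~\ref{CB} gives the implication ``$\Rightarrow$'' of \eqref{CONJ} whenever nefness can be tested on rational curves. Here is a large class where it can. It contains all smooth projective toric varieties and, more generally, spherical varieties.

\begin{corollary}\label{CC}
Let $X$ be a projective manifold on which a connected solvable linear algebraic group acts with finitely many fixed points. If some canonical extension of $X$ is Stein, then $TX$ is nef.
\end{corollary}

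\begin{proof}
Otherwise $\cO(1)$ has negative degree on some curve in $D=\PP(T^*X)$. The group acts on $D$. By Borel's fixed point theorem, applied to the Chow variety, there is an invariant effective cycle of the same degree. One of its components $C$ has negative degree, and $C$ is invariant because the group is connected. It does not lie in a fibre, so its image in $X$ is a curve, which is not fixed pointwise. The group thus acts nontrivially on $C$, and $C$ is rational. Lemma~\ref{LA}(a) now contradicts Corollary~\ref{CB}.
\end{proof}

For a rational homogeneous manifold, $TX$ is nef and big, and all canonical extensions are affine \cite[Theorem~1.2]{HP1}. So \eqref{CONJ} holds in any class of manifolds whose convex members are rational homogeneous.

\begin{corollary}\label{CD}
Let $X$ be a smooth Fano complete intersection in projective space, or a rationally connected projective threefold. The following are equivalent.
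\begin{itemize}
\item[(a)] Some canonical extension of $X$ is Stein.
\item[(b)] All canonical extensions of $X$ are affine.
\item[(c)] $TX$ is nef.
\item[(d)] $X$ is rational homogeneous.
\end{itemize}
\end{corollary}

\begin{proof}
We have just recalled that (d) implies (b) and (c), and clearly (b) implies (a). Each of (a) and (c) implies that $X$ is convex, the former by Corollary~\ref{CB}. It remains to see that convexity implies (d). For rationally connected complete intersections, in particular for Fano ones, this is the theorem of Pandharipande \cite{Pa}.

For threefolds we follow the classification of Campana and Peternell \cite{CP}, checking that convexity suffices. Every rational curve has anticanonical degree at least $2$. Suppose first that one has degree $2$. Its deformations cannot break, and all have splitting type $\cO(2)\oplus\cO^{\oplus2}$. So they form a smooth proper family with \'etale evaluation map. As $X$ is simply connected, it is a $\PP^1$-bundle over a rational surface $S$, and hence the projectivization of a rank two bundle $\mathcal V$. Rational curves in $S$ lift to $X$, so $S$ is convex. Thus $S$ is $\PP^2$ or $\PP^1\times\PP^1$.

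Let $\ell\subset S$ be a line or a ruling, and let its preimage be the Hirzebruch surface $\mathbf F_k$. The minimal section of $\mathbf F_k$ has normal bundle of degree $\ell^2-k$ in $X$, so $k\le\ell^2$. For $S=\PP^1\times\PP^1$, this makes $\mathcal V$ trivial up to a twist. For $S=\PP^2$, the parity of $k$ is fixed, so $\mathcal V$ is uniform. By \cite{VdV}, it is then a twist of $\cO^{\oplus2}$, of $\cO\oplus\cO(1)$, or of $T\PP^2$. The second bundle gives the blow-up of $\PP^3$ at a point, which is not convex. The others give homogeneous threefolds.

Suppose now that all rational curves have anticanonical degree at least $3$. By Mori's classification of extremal rays \cite{Mo}, $X$ is either a $\PP^2$-bundle over $\PP^1$ or a Fano threefold of Picard number one. In the first case the bundle is trivial, since otherwise it has a non-free section. In the second case the index is at least $3$, because Fano threefolds of Picard number one and index $1$ or $2$ contain lines \cite{IP}. So $X$ is $\PP^3$ or a quadric.
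\end{proof}

\begin{remark}
By the same argument, a positive answer to Pandharipande's question would give \eqref{CONJ} for all rationally connected manifolds. Without it, the nefness of $TX$ on curves of higher genus remains open. Theorem~\ref{MAIN} shows that Hartogs figures cannot detect it. For example, the canonical extension of a curve of genus two has the Hartogs extension property, although the tangent bundle is negative. \qed
\end{remark}

\end{document}
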